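# Positivity of Ball Partition Functions along Boundary RG Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the partition function of a three dimensional BCFT on a ball along a boundary RG flow. We assume unitarity, locality, and a continuum limit with extensive free energy for complex couplings. We show that the partition function, divided by its UV value, is the Laplace transform of a probability measure with respect to the area of the boundary. The boundary c-theorem and the known convexity of $\log Z$ are the lowest consequences. The others form an infinite family of new inequalities, valid at every radius. The main step is a continuation to negative area, which exchanges a Rindler wedge with a light cone. We also show that the result is optimal, and that no continuous functional of the partition function on a bounded range of radii is a monotonic c-function.

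## 1 Introduction

A three dimensional boundary conformal field theory (BCFT) on a ball of radius $r$ has $\log Z=\frac{c}{3}\log r+\cdots$, where $c$ is the boundary central charge. Nozaki, Takayanagi and Ugajin [1] conjectured that $3r\,\partial_r\log Z$ decreases monotonically under boundary RG flows. They checked this for weakly relevant perturbations, and compared the endpoint values for a free scalar.

The inequality $c_{UV}\ge c_{IR}$ has since been established [2,3], as has its analogue for four dimensional boundaries [4]. Monotonic functions and a gradient formula can be built from two point functions [5]. Less is known about the partition function itself. Put $A=r^2$. The combination independent of the boundary cosmological constant is
$$
c(r)=3r\partial_r\Big(1-\tfrac12 r\partial_r\Big)\log Z=c_{UV}-6A^2\partial_A^2\log z,\qquad z(A)\equiv\frac{Z}{Z_{UV}} . \tag{1.1}
$$
Shachar, Sinha and Smolkin [6] showed that $c(r)\le c_{UV}$, which says that $\log z$ is convex in $A$ (see also [7]). Scardino [8] showed that $c(r)$ need not be monotonic, and that no polynomial in $r\partial_r$ repairs this. To our knowledge, convexity is the only general inequality known for $Z$ at finite radius.

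Here we determine the full set of constraints.

**Theorem.** *Under the assumptions of section 2.2, there is a probability measure $\mu$, with support bounded below, such that*
$$
z(A)=\int e^{-\epsilon A}\,d\mu(\epsilon),\qquad A>0. \tag{1.2}
$$

Thus every matrix $z(A_i+A_j)$ is positive semidefinite. Convexity is the $2\times2$ case. The derivation uses only the conformal group of the boundary, so it also covers surface defects and two dimensional field theories.

The statement resembles the Bessis–Moussa–Villani conjecture [9], proved by Stahl [10]: for Hermitian matrices $H$ and $B$, the function ${\rm Tr}\,e^{-H-AB}$ is the Laplace transform of a positive measure. That theorem does not apply here. Our Hamiltonian depends on a fractional power of $A$, and positivity fails for such families in general, as ${\rm Tr}\,e^{-\sqrt A\,\sigma_z}=2\cosh\sqrt A$ shows. We do borrow from [10,11,12] the idea of following eigenvalues into the complex plane. A similar positivity in the inverse temperature was studied for a solvable oscillator model in [13].

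Section 2 writes $z$ as a thermal trace and states the assumptions. Section 3 continues to negative area and bounds the complex eigenvalues. Section 4 proves (1.2). Section 5 gives consequences and independent checks, and section 6 discusses what remains open. One estimate is proved in appendix A.

## 2 The Ball Partition Function as a Thermal Trace

### 2.1 Angular Quantization

We perturb a BCFT by $\lambda\int\mathcal O$, where $\mathcal O$ is a scalar boundary primary of dimension $\Delta=2-y$ with $0<y<2$. We take $\Delta$ to be non-resonant: no scalar boundary operator, including the identity, has dimension $2-ny$ with $n\ge2$. Then there are no logarithmic counterterms.

Map the ball to a half space. The Weyl anomaly cancels in $z$, and the source on the boundary plane becomes
$$
\lambda\,(A\omega)^{y/2},\qquad \omega=\frac{4}{(1+|x|^2)^2}.
$$
Use the polar angle as a Euclidean time of period one. The real time section is the Rindler wedge $W=\{x^+>0>x^-\}$, where $x^\pm=x^0\pm x^1$. The time $t$ is the boost parameter divided by $2\pi$.

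Let $X_0$ be the unperturbed Hamiltonian of the wedge, bulk included. We normalize it so that $\rho=e^{-X_0}$ has unit trace. The perturbed Hamiltonian is
$$
X[g]=X_0+gV+\cdots .
$$
Here $V$ is the integral of $\lambda\omega^{y/2}\mathcal O$ over the slice $t=0$, and the dots are counterterms, polynomial in $g$. Then
$$
z(A)={\rm Tr}\,e^{-X(A)},\qquad X(A)\equiv X[A^{y/2}] . \tag{2.1}
$$
For $\Delta\ge3/2$ a sudden change of coupling across a spacelike slice is UV divergent. In that range one should use null slices $x^+={\rm const}$, as in [14]. Nothing below depends on this choice.

For a time dependent coupling we define
$$
S[g]=\bar T\exp\Big(i\int dt\;e^{itX_0}\big(X[g(t)]-X_0\big)e^{-itX_0}\Big), \tag{2.2}
$$
where $\bar T$ puts earlier operators on the left. If $g$ is constant on $[0,\tau]$ and zero elsewhere, then $S=e^{i\tau X[g]}e^{-i\tau X_0}$.

Let $D$ and $\bar D$ generate dilatations of $x^+$ and of $x^-$. The modular Hamiltonians of $W$ and of the past cone $\mathcal V=\{x^\pm<0\}$ are
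$$
K_W=2\pi(D-\bar D),\qquad K_{\mathcal V}=-2\pi(D+\bar D). \tag{2.3}
$$
For an operator $S$ in the wedge,
$$
\|\rho^{1/4}S\rho^{1/4}\|_2=\|e^{-K_W/4}S|0\rangle\|,
$$
where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

### 2.2 Assumptions

**(A1) Unitarity and locality.** The UV BCFT is unitary. A real source supported in a region gives a unitary $S$ localized in that region. The vacuum is thermal with respect to (2.3) in $W$ and in $\mathcal V$. This is the Bisognano–Wichmann property and its conformal image [15].

To state the other two assumptions, consider products $U$ of a bounded number of evolution operators. Each factor runs in imaginary time, or in real time in either direction. The total imaginary time is $1/2$. The coupling $g(t)$ is complex and is smooth on each factor.

**(A2) Continuum limit.** There is a sequence of cutoffs $N$ for which $X[g]$ is a finite matrix, Hermitian for real $g$. As $N\to\infty$, the inner products ${\rm Tr}\,U_1^\dagger U_2$ converge to their renormalized values, locally uniformly in the couplings and times.

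**(A3) Extensivity.** Divide the time contour into unit intervals, and let $m_k$ be the maximum of $|g|+|\dot g|$ on the $k$-th. In the continuum,
$$
\log\|U\|_2\le C\sum_k\big(m_k+m_k^{2/y}\big). \tag{2.4}
$$

The power $2/y$ is fixed by dimensional analysis. These two assumptions say that conformal perturbation theory converges in finite volume, with a free energy at most proportional to the volume. This is the expected behavior of perturbations that are stable for both signs of $\lambda$, such as the Ising magnetic field; see [16] for results and evidence on convergence. They exclude perturbations such as $\phi^2$, which we examine separately in section 5.4.

Below, $C$ denotes constants that may change from line to line.

### 2.3 Facts from Potential Theory

We use the following standard results [17].

* **Phragmén–Lindelöf.** Let $h$ be subharmonic for ${\rm Im}A>0$. Suppose $\limsup h\le0$ at all real points except finitely many points $\alpha$, near which $h\le o(|A-\alpha|^{-1})$. If $h\le o(|A|)$ at infinity, then $h\le0$. If only $h\le C(1+|A|)$ at infinity, then $h\le\frac{4C}{\pi}{\rm Im}A$.
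* **Two constants.** Let $h$ be subharmonic on a half disk of radius $L$, with $h\le a$ on the diameter and $h\le a+b$ on the arc, $b\ge0$. At distance $\ell$ from the center, $h\le a+Cb\,\ell/L$.
* **Compactness.** Let a sequence of subharmonic functions be locally bounded above. The upper semicontinuous regularization of its $\limsup$ is subharmonic or identically $-\infty$. If the functions are non-negative, a subsequence converges in $L^1_{loc}$.

## 3 Continuation to Negative Area

### 3.1 Exchanging the Wedge and the Cone

Fix a real, rapidly decaying profile $\eta(t)$, and put $S_A=S[A^{y/2}\eta]$. We claim that
$$
\|\rho^{1/4}S_A\,\rho^{1/4}\|_2\le1\qquad\text{for }A>0\text{ and for }\arg A=\pi . \tag{3.1}
$$

If a unitary $w$ is localized in a region with modular Hamiltonian $K$, then
$$
\|e^{-K/4}w|0\rangle\|^2\le\|w|0\rangle\|\,\|e^{-K/2}w|0\rangle\|=\|w|0\rangle\|\,\|w^\dagger|0\rangle\|=1. \tag{3.2}
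$$
This proves (3.1) for $A>0$. At $\arg A=\pi$ the coupling is complex and $S_A$ is not unitary, so another argument is needed.

Let $J=\lambda\eta\,\omega^{y/2}$, which is supported in $W$. Spacelike separated operators commute, so we may order the Dyson series by $x^+$:
$$
S_A|0\rangle=\sum_n(iA^{y/2})^n\int_{0<x_1^+<\dots<x_n^+}\prod_kd^2x_k\,J(x_k)\;\mathcal O(x_1)\cdots\mathcal O(x_n)|0\rangle .
$$
For $A>0$ we have $A^{iD}\mathcal O(x^+,x^-)A^{-iD}=A^{\Delta/2}\mathcal O(Ax^+,x^-)$. Since $y/2+\Delta/2=1$, the fractional powers combine:
$$
A^{iD}S_A|0\rangle=\sum_n(iA)^n\int\prod_kd^2x_k\,J(x_k)\;e^{iAx_1^+P}\mathcal O(0,x_1^-)\,e^{iA(x_2^+-x_1^+)P}\mathcal O(0,x^-_2)\cdots|0\rangle . \tag{3.3}
$$
Here $P\ge0$ generates translations of $x^+$. Every coefficient of $iAP$ is positive, so each term continues analytically to ${\rm Im}A>0$.

At $A=-a$ the operators sit at $0>-ax_1^+>-ax_2^+>\cdots$. They lie in the past cone, and they are now time ordered. After changing the integration variables, the right hand side of (3.3) becomes $w|0\rangle$, where
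$$
w=T\exp\Big(-i\int d^2x\;J(-x^+/a,\,x^-)\,\mathcal O(x)\Big).
$$
This source is real and is supported in $\mathcal V$. Hence $w$ is a unitary localized in $\mathcal V$.

To continue the left hand side, take inner products with vectors of bounded spectral support in $D$ and $\bar D$. On these, $A^{iD}$ is entire in $\log A$. The series converges by (A2). Thus, between such vectors,
$$
S_{ae^{i\pi}}|0\rangle=a^{-iD}e^{\pi D}w|0\rangle .
$$
By (2.3), $e^{-K_W/4}e^{\pi D}=e^{\frac\pi2(D+\bar D)}=e^{-K_{\mathcal V}/4}$. Therefore
$$
e^{-K_W/4}\,S_{ae^{i\pi}}|0\rangle=a^{-iD}\,e^{-K_{\mathcal V}/4}\,w|0\rangle . \tag{3.4}
$$
Applying (3.2) in the cone proves (3.1).

For $\Delta>1$ the integrals need renormalization. The two sides of (3.4) could then differ only by local terms of the same scaling dimension. Such terms exist only in the resonant cases that we have excluded.

Now let $\eta$ have bounded height and slope, and duration $\tau$. The logarithm of the norm in (3.1) is subharmonic in $A$. By (A3) it is at most $C(\tau+1)(1+|A|)$. The Phragmén–Lindelöf principle gives
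$$
\log\|\rho^{1/4}S_A\rho^{1/4}\|_2\le\kappa\,(\tau+1)\,{\rm Im}A\qquad({\rm Im}A>0), \tag{3.5}
$$
with $\kappa\ge0$ independent of $\tau$ and $A$.

### 3.2 A Bound on the Complex Eigenvalues

Let $E_j(A)$ be the eigenvalues of $X(A)$ at finite cutoff. For real $\sigma$ define
$$
\Sigma_N(\sigma,A)=\sum_je^{-{\rm Re}E_j-\sigma\,{\rm Im}E_j},\qquad R_N(\sigma,A)=\|e^{-(1-i\sigma)X(A)/2}\|_2^2 .
$$
Write $\Sigma=\limsup_N\Sigma_N$ and $R=\lim_N R_N$. Schur's inequality bounds the sum of the squared moduli of the eigenvalues of a matrix by its squared Hilbert–Schmidt norm. Hence $\Sigma_N\le R_N$. For $A>0$ we have $R(\sigma,A)=z(A)$ for every $\sigma$.

The bound (3.5) limits the growth of real time evolution between thermal weights. Appendix A shows that it also limits the eigenvalues:
$$
\log\Sigma(\sigma,A)\le\kappa\,\sigma\,{\rm Im}A+o(\sigma),\qquad\sigma\to+\infty . \tag{3.6}
$$
The function $\log\Sigma-\kappa\sigma\,{\rm Im}A$ is convex in $\sigma$, so (3.6) makes it non-increasing. Using (A3) at $\sigma=0$, we get
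$$
\log\Sigma(\sigma,A)\le\kappa\,\sigma\,{\rm Im}A+C(1+|A|),\qquad\sigma\ge0. \tag{3.7}
$$

We also need a bound for negative $\sigma$ when $\phi=\arg A<\pi/2$. The function $\log R$ is subharmonic in $\log A$. By (A3), it is at most $C(1+|A|)$ on the positive axis and at most $C(1+|\sigma|)(1+|A|)$ elsewhere. The two constants estimate, on a half disk of radius $2$ around $\log|A|$, gives
$$
\log\Sigma(\sigma,A)\le C(1+|A|)(1+|\sigma|\phi). \tag{3.8}
$$

## 4 Proof of Positivity

### 4.1 Subharmonic Functions from Eigenvalues

For ${\rm Im}A>0$, each eigenvalue can be written uniquely as
$$
E_j=q_j+\epsilon_jA,\qquad q_j,\ \epsilon_j\ \text{real}.
$$
For $\alpha>0$ define
$$
M_\alpha(A)=\sum_je^{-q_j-\alpha\epsilon_j},\qquad P_\alpha(A)={\rm Im}\frac1{\alpha-A}=\frac{{\rm Im}A}{|A-\alpha|^2}.
$$
At fixed $A$, the function $M_\alpha$ is manifestly a Laplace transform in $\alpha$. Moreover
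$$
M_\alpha=\Sigma_N(\sigma_\alpha,A),\qquad\sigma_\alpha=\frac{\alpha-{\rm Re}A}{{\rm Im}A}.
$$
Use (3.7) when ${\rm Re}A\le\alpha$. Otherwise $|\sigma_\alpha|\phi\le\phi\cot\phi\le1$, and we use (3.8). On the whole half plane this gives
$$
\limsup_N\log M_\alpha(A)\le C_\alpha(1+|A|). \tag{4.1}
$$

Away from isolated branch points the $E_j$ are holomorphic. Then
$$
(q_j+\alpha\epsilon_j)\,P_\alpha={\rm Im}\frac{E_j}{\alpha-A}
$$
is harmonic. This has two consequences.

First, $P_\alpha\log M_\alpha$ is subharmonic. Indeed, $(p,v)\mapsto p\log\sum_je^{-v_j/p}$ is convex for $p>0$, and we have composed it with harmonic functions.

Second, for harmonic $p>0$ and $v$ one has
$$
\nabla^2[p\,F(v/p)]=p\,F''(v/p)\,|\nabla(v/p)|^2 .
$$
The equation $\bar\partial E_j=0$ gives $\bar\partial(q_j+\alpha\epsilon_j)=(\alpha-A)\bar\partial\epsilon_j$. Hence
$$
\nabla^2(P_\alpha M_\alpha)={\rm Im}A\;\sum_j|\nabla\epsilon_j|^2\,e^{-q_j-\alpha\epsilon_j}. \tag{4.2}
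$$
The right hand side is again a Laplace transform in $\alpha$ of a positive measure. The branch points are removable in both statements, because the functions are continuous there.

### 4.2 A Uniform Bound

We first sharpen (4.1) to
$$
\limsup_NM_\alpha(A)\le z(\alpha). \tag{4.3}
$$
The functions $P_\alpha\log M_\alpha$ are locally bounded above, since $M_\alpha\le R_N(\sigma_\alpha,A)$. Let $h$ be the regularized $\limsup$ of $P_\alpha\log\big(M_\alpha/z(\alpha)\big)$.

By (4.1), $h\le C(1+|A|)P_\alpha$. So $h$ is bounded above at infinity, and $\limsup h\le0$ at every real point other than $\alpha$.

If $A\to\alpha$ non-tangentially, then $\sigma_\alpha$ stays bounded and $R(\sigma_\alpha,A)\to z(\alpha)$. Thus $h\le o(1)P_\alpha$ in these directions. In nearly tangential directions, $|A-\alpha|P_\alpha$ is small. Together these give $h\le o(|A-\alpha|^{-1})$. The Phragmén–Lindelöf principle gives $h\le0$, which is (4.3).

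There is a matching lower bound near $\alpha$. By the Cauchy–Schwarz inequality,
$$
M_\alpha(A)\ge\frac{\Sigma_N(0,A)^2}{\Sigma_N(-\sigma_\alpha,A)}\ge\frac{|{\rm Tr}\,e^{-X(A)}|^2}{R_N(-\sigma_\alpha,A)} . \tag{4.4}
$$
The right hand side tends to $z(\alpha)$ when $N\to\infty$ and then $A\to\alpha$ non-tangentially.

### 4.3 The Positive Measure

Take finitely many real $c_k$ and positive $\alpha_k$ such that
$$
\sum_kc_ke^{-\alpha_k\epsilon}\ge0\qquad\text{for all real }\epsilon . \tag{4.5}
$$
We will show that $\sum_kc_kz(\alpha_k)\ge0$.

By (4.2), each $P_{\alpha_k}M_{\alpha_k}$ is subharmonic. Pass to a subsequence of cutoffs along which all of them converge in $L^1_{loc}$, and call the limits $P_{\alpha_k}m_k$. Almost everywhere we have:

1. $0\le m_k\le z(\alpha_k)$, by (4.3).
2. $m_k\to z(\alpha_k)$ as $A\to\alpha_k$ non-tangentially, by (4.4).
3. $\sum_kc_km_k\ge0$, by (4.5) and the definition of $M_\alpha$.

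Now consider
$$
H=\sum_kc_kP_{\alpha_k}\big(m_k-z(\alpha_k)\big).
$$
It is subharmonic, by (4.2) and (4.5). By property 1, it tends to zero at infinity and at all real points other than the $\alpha_k$. By properties 1 and 2, it is $o(|A-\alpha_k|^{-1})$ near each $\alpha_k$. Hence $H\le0$.

Divide by $P_{\alpha_1}$ and let $A\to\infty$. Since $P_{\alpha_k}/P_{\alpha_1}\to1$, property 3 gives
$$
\sum_kc_kz(\alpha_k)\ge0 .
$$

Choose the function in (4.5) to be $\big(\sum_ia_ie^{-A_i\epsilon}\big)^2$. Then $\sum_{ij}a_ia_j\,z(A_i+A_j)\ge0$. By the Bernstein–Widder theorem [18], a continuous function on $(0,\infty)$ with this property is the two sided Laplace transform of a positive measure. The bound $\log z\le C(1+A)$ implies that the support is bounded below. Finally, $z(0)=1$ fixes the total mass. This proves (1.2).

## 5 Beyond the Boundary c-Theorem

### 5.1 New Inequalities

Choose the cosmological constant so that the support of $\mu$ begins at $\epsilon=0$. Then
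$$
(-\partial_A)^nz\ge0\quad(n=0,1,2,\dots),\qquad|z(A+is)|\le z(A). \tag{5.1}
$$
If the flow ends at a fixed point, then $z\sim A^{-\delta}$ at large $A$, with $\delta=(c_{UV}-c_{IR})/6$. The case $n=1$ gives $\delta\ge0$, which is the boundary c-theorem. Karamata's Tauberian theorem [18] gives $\mu([0,\epsilon])\propto\epsilon^\delta$ at small $\epsilon$. The change of central charge is therefore the edge exponent of a positive density of states.

Let $\kappa_n=(-\partial_A)^n\log z$. These are the cumulants of the probability measure $e^{-\epsilon A}d\mu/z$. By (1.1),
$$
u\equiv\frac{c_{UV}-c(r)}6=A^2\kappa_2 .
$$
So the inequality of [6] is the positivity of a variance.

Every further Hankel determinant of the moments gives a new inequality that is independent of the cosmological constant. The first is $\kappa_2\kappa_4-\kappa_3^2+2\kappa_2^3\ge0$, or equivalently
$$
A^2\,\partial_A^2\log u\ \ge\ -2\,(1+u). \tag{5.2}
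$$

This does not follow from convexity, and it would not follow from the monotonicity of $c(r)$ either. For example, $u=\delta A^n/(1+A^n)$ describes a monotonically decreasing $c(r)$. For $n>2$ it violates (5.2) at small $A$.

### 5.2 Optimality and the Absence of a Monotonic Function

Take the direct sum of $n$ copies of one conformal boundary condition, and give the $i$-th copy an energy density $\epsilon_i/4\pi$. This is a unitary flow, driven by operators of dimension zero. Up to normalization, it also describes the last stage of a flow that ends in nearly degenerate boundary phases. It has
$$
z=\frac1n\sum_ie^{-\epsilon_iA},\qquad c_{UV}=c_{IR}. \tag{5.3}
$$
These functions approximate any function of the form (1.2), with all its derivatives, on any compact range of $A>0$. Hence every inequality that holds for all unitary flows, and survives such limits, follows from (1.2).

The same flows settle the question of a monotonic function. Let $\mathcal C(r)$ be a functional of $\log Z(rs)$ for $s$ in a fixed compact subset of $(0,\infty)$. It may be nonlinear. Suppose that

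* it is continuous in the $C^\infty$ topology;
* it is unchanged by adding a constant or an area term to $\log Z$;
* it equals $c$ at fixed points.

**Such a functional cannot be monotonic along all unitary boundary flows, direct sums included.**

To see this, take two fixed points with central charges $c$ and $c-6\delta$, where $\delta>0$. Along any flow (5.3) built on the first, $\mathcal C$ tends to $c$ at both ends. Monotonicity would force $\mathcal C\equiv c$ along the flow. But
$$
A^{-\delta}=\frac1{\Gamma(\delta)}\int_0^\infty d\epsilon\;\epsilon^{\delta-1}e^{-\epsilon A}.
$$
So, up to a constant factor, these flows approximate the partition function of the second fixed point on any compact range. Continuity gives $c=c-6\delta$, a contradiction.

This argument does not use (A2) or (A3). It extends the obstruction of [8] from polynomials in $r\partial_r$ to all continuous functionals.

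### 5.3 Perturbative Check

For a unit normalized operator, second order conformal perturbation theory gives
$$
\log z=\frac{2\pi^2\,4^{1-\Delta}\lambda^2}{1-\Delta}\,A^{2-\Delta}+\cdots .
$$
The leading term is convex for every $\Delta<2$, including negative $\Delta$. On the other hand, $u\propto A^{2-\Delta}$, so the small $A$ limit of (5.2) reads
$$
-(2-\Delta)\ge-2 .
$$
This is exactly the unitarity bound $\Delta\ge0$. The first new inequality therefore detects a consequence of unitarity that convexity misses.

### 5.4 Explicit Examples

Both examples below have $\Delta=1$. They lie outside our assumptions and so are independent tests.

**Neumann to Dirichlet.** Take a conformally coupled free scalar with the boundary mass term $\frac12\int\phi^2$, the flow considered in [1]. Then
$$
\log z=-\frac12\sum_l(2l+1)\log\Big(1+\frac{r}{l+\frac12}\Big).
$$
We cut off the sum at $l\propto r$ and remove local terms. This gives
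$$
\partial_A\log z=\tfrac12\big[\log r-\psi(r+\tfrac12)\big].
$$
Using
$$
\psi(r+\tfrac12)-\log r=2\int_0^\infty\frac{t\,dt}{(t^2+r^2)(e^{2\pi t}+1)},
$$
we find
$$
\log z=-\int_0^\infty\frac{t\,dt}{e^{2\pi t}+1}\,\log\Big(1+\frac A{t^2}\Big). \tag{5.4}
$$
For $a>0$, the function $(1+A/t^2)^{-a}$ is the Laplace transform of a gamma distribution. So $\mu$ is a continuous convolution of gamma distributions, and it is positive. The total weight in (5.4) is $\delta=1/48$. This gives $c_{UV}-c_{IR}=1/8$, in agreement with [2].

**A massive boundary fermion.** For a Dirac fermion of unit mass on the boundary, the determinant $\prod_n(n^2+A)^{2n}$ gives
$$
\partial_A^2\log z=\frac1A-\sum_{n\ge1}\frac{2n}{(n^2+A)^2}=\int_0^\infty dt\;t\,e^{-At}\Big[\frac1t-\sum_{n\ge1}2n\,e^{-tn^2}\Big].
$$
The term $1/A$ comes from the logarithmic counterterm.

The point $n^2$ is the midpoint of the interval $[n(n-1),n(n+1)]$, which has length $2n$. Convexity of the exponential therefore shows that the bracket is positive. By the Lévy–Khintchine formula, $z$ has the form (1.2). This holds even though $c(r)$ is not monotonic for this flow [8].

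The fermion also tests section 3 directly. At $A=-\nu^2+i0$, the one particle Hamiltonian is the Zakharov–Shabat operator with potential $\nu\,{\rm sech}\,x$. Its non-real eigenvalues are $\pm i(\nu+\frac12-k)$ for $k=1,\dots,n$, where $n=\lfloor\nu+\frac12\rfloor$ [19]. The counterterm adds $-A\log A$ to $X$. The lowest imaginary part of a many body eigenvalue is therefore
$$
\pi\nu^2-2\pi\sum_{k=1}^n\big(\nu+\tfrac12-k\big)=\pi(\nu-n)^2\ge0 .
$$
This is the sign required by (3.6) as ${\rm Im}A\to0$. The bound is saturated at every integer $\nu$.

## 6 Conclusions and Discussions

We have shown that $Z/Z_{UV}$ is the Laplace transform of a positive measure in the area of the boundary. This contains the boundary c-theorem and the convexity of [6], and adds infinitely many inequalities at each radius. It cannot be strengthened if direct sums of boundary conditions are allowed. Within that class, the monotonicity proposed in [1] holds for no continuous, scheme independent functional of the partition function on a bounded range of radii.

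The derivation rests on (A1)–(A3), which we have not proved for a general interacting theory. It does not cover resonant dimensions, marginally relevant couplings, or perturbations that are stable for only one sign. The examples of section 5.4 suggest that the first and last of these restrictions are technical.

The identity (3.4) uses the factorization of the two dimensional conformal group. We do not know an analogue for higher dimensional boundaries, and our argument says nothing about the conjecture of [1] in seven or more dimensions. It would also be interesting to identify the measure $\mu$ in AdS/BCFT.

## A From the Evolution Bound to the Eigenvalues

Here we prove (3.6). We switch the coupling on and off analytically, so that thermal weights can be traded for complex shifts of the switching times. Smooth switching is used in a related way in [20]. All operator identities are at finite cutoff, and all bounds are taken after $N\to\infty$.

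Fix $A$ with ${\rm Im}A>0$. Put $g_A=A^{y/2}$, $\chi(t)=\frac12(1+{\rm erf}\,t)$ and $T=\tau^{2/3}$. Define a plateau and a shorter bump:
$$
\eta_{s,s'}(t)=\chi(t-s)-\chi(t-\tau-s'),\qquad
\beta(t)=\begin{cases}\chi(t)&t<T,\\ 1-\chi(t-2T)&t>T.\end{cases}
$$
Consider
$$
v(s,s',\zeta)=S[\zeta\beta]^{-1}\,S[g_A\eta_{s,s'}]\,\rho^{1/2},
$$
which is entire in $s$, $s'$ and $\zeta$.

**Step 1: a bound on $v$.** Shifting the time contour in (2.2) gives
$$
\rho^aS[g_A\eta_{s,s'}]\rho^{-a}=S[g_A\eta_{s+ia,\,s'+ia}] .
$$
For real $\zeta$ the operator $S[\zeta\beta]$ is unitary. So (3.5) gives
$$
\log\|v\|_2\le\kappa\tau\,{\rm Im}A+o(\tau)\qquad\text{for }\zeta\in\mathbb R,\quad s,s'\in\mathbb R+\tfrac i4,
$$
uniformly on bounded sets.

For arbitrary complex parameters of modulus at most $2L$, (A3) gives
$$
\log\|v\|_2\le C\tau+C_LT .
$$
The constant $C$ does not depend on $L$, because the parameters affect the coupling appreciably only for a time $O_L(T)$.

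The function $\log\|v\|_2$ is subharmonic in each parameter. Apply the two constants estimate to the three parameters in turn, on half disks of radius $L$. At the point $(0,i/2,g_A)$ the loss is $O(\tau/L)+o(\tau)$. Since $L$ is arbitrary,
$$
\log\|v(0,\tfrac i2,g_A)\|_2\le\kappa\tau\,{\rm Im}A+o(\tau). \tag{A.1}
$$

**Step 2: $v$ is close to a similarity transform.** In $S[g_A\eta_{0,i/2}]$, deform the time contour. Let it follow the real axis up to $\tau/2$, rise by $i/2$, and then continue horizontally. The rise of the endpoint produces a factor $\rho^{-1/2}$, which cancels the factor $\rho^{1/2}$ in $v$.

On this contour the profile differs by $O(e^{-T^2/2})$, with Gaussian tails, from the following one:

* $\chi(t)$ for ${\rm Re}\,t<T$;
* $1$ for $T<{\rm Re}\,t<\tau-T$;
* $1-\chi({\rm Re}\,t-\tau)$ for ${\rm Re}\,t>\tau-T$.

Multiply the difference by a complex parameter of modulus up to $e^{T^2/2}$. By (A3) the norm stays below $e^{C\tau}$. Cauchy's estimate then bounds the error from the replacement by $O(e^{C\tau-T^2/2})$, which tends to zero.

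Let $S_1$ and $S_2$ be the evolutions during the switching on and the switching off. After the replacement,
$$
S[g_A\eta_{0,i/2}]\,\rho^{1/2}\ \to\ S_1\,e^{-(1-i\sigma)X(A)/2}\,S_2\,U_1,\qquad S[g_A\beta]=S_1S_2\,U_2 .
$$
Here $\sigma=2(\tau-2T)$, and $U_1$, $U_2$ are unitary evolutions with $X_0$. Hence
$$
\|v(0,\tfrac i2,g_A)\|_2=\big\|S_2^{-1}\,e^{-(1-i\sigma)X(A)/2}\,S_2\big\|_2+o(1).
$$

A similarity transformation preserves eigenvalues. By Schur's inequality, the norm on the right is at least $\Sigma_N(\sigma,A)^{1/2}$. Together with (A.1), this proves (3.6).
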